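\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand{\as}{\alpha_s}
\newcommand{\afb}{A_{FB}}
\newcommand{\ord}{\mathcal{O}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\begin{document}

\title{The Heavy-Quark Forward-Backward Asymmetry near Threshold:
NNLO Resummation and the Leading Three-Parton Contribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The forward-backward asymmetry $\afb$ in $e^+e^-\to\gamma^*,Z^*\to Q+X$ is
known for massive quarks to order $\as^2$. Near threshold, where the quark
velocity $\beta$ is small, the powers of $\as/\beta$ have been resummed at
next-to-leading order. We carry out this resummation analytically at
next-to-next-to-leading order for stable quarks. The result gives, for every
$n$, the terms $\as^n\beta^{-n}$, $\as^n\beta^{1-n}$ and $\as^n\beta^{2-n}$
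of $\afb$ relative to its Born value. We list those of third and fourth order.
We also compute the leading contribution of real gluon emission to all orders
in $\as/\beta$ and evaluate it in closed form through order $\as^3$. This
reduces the complete third-order correction, up to terms that vanish at
threshold, to published three-loop form factors.
\end{abstract}

\section{Introduction}

A future $e^+e^-$ collider will measure the neutral-current couplings of the
top quark, and the forward-backward asymmetry $\afb$ is one of the main
observables for this purpose. Much of the data may be taken not far above the
$t\bar t$ threshold. There the QCD corrections are enhanced by inverse powers
of the velocity $\beta=\sqrt{1-4m^2/s}$, where $m$ is the pole mass.

Bernreuther et al.~\cite{B06} computed the two-parton contribution to $\afb$
at order $\as^2$. They also obtained the threshold expansion of the relative
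correction through order $\beta^0$, to which real radiation does not
contribute. The complete order $\as^2$ asymmetry was later determined
numerically~\cite{GZ,Chen}. At order $\as^3$ the heavy-quark form factors are
available in semi-numerical form~\cite{F22,F23}, and the total cross section
has been computed~\cite{Ma}. We know of no calculation of the real-emission
contribution to $\afb$ at this order.

For $\beta\sim\as$ all powers of $\as/\beta$ must be kept. Up to logarithms,
the ratio of $\afb$ to its Born value then has the structure
\begin{equation}
C_{FB}\equiv\frac{\afb}{A_{FB,0}}\sim\sum_n\Big(\frac{\as}{\beta}\Big)^n
\big\{1\ \text{(LO)};\ \as,\beta\ \text{(NLO)};\
\as^2,\as\beta,\beta^2\ \text{(NNLO)};\dots\big\}.
\label{count}
\end{equation}
We use the labels N$^k$LO in this sense throughout. The total cross section is
known at N$^3$LO~\cite{N3LO}. The asymmetry, which arises from $S$-$P$ wave
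interference~\cite{MS}, has been computed at NLO, numerically in~\cite{Har} and
analytically by Penin and Pivovarov~\cite{PP}. These calculations include the
top-quark width.

Here we obtain two results for stable quarks, at lowest order in the
electroweak couplings. (1) We determine $C_{FB}$ at NNLO, Eq.~(\ref{main}).
This extends the threshold formula of~\cite{B06} from second order to all
orders in $\as$, and the zero-width limit of~\cite{Har,PP} by one order in the
counting~(\ref{count}). (2) We determine the first term by which the complete
asymmetry differs from the two-parton asymmetry, Eqs.~(\ref{delta})
and~(\ref{deltaexp}). It is of N$^3$LO.

Section 2 reduces the two-parton asymmetry to ratios of form factors and states
the input taken from the literature. The ratios and the NNLO asymmetry are
derived in Section 3. Real emission is treated in Section 4. Section 5 contains
the fixed-order coefficients, and Section 6 a summary.

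\section{The Forward-Backward Asymmetry near Threshold}

The forward direction is defined by the momentum of the quark $Q$. We consider
$N_f$ massless flavors and write
\begin{equation}
a=C_F\as,\quad \eta=\frac{a}{2\beta},\quad \lambda=i\eta,\quad
x=\frac{\as(m)}{2\pi},\quad l_\beta=\ln2\beta,\quad l_2=\ln2 .
\end{equation}
The quark momentum is $k=\sqrt{s/4-m^2}$, and $\kappa=-ik$. We use
$\zeta_n=\zeta(n)$, the harmonic sums $H_n^{(j)}=\sum_{i\le n}i^{-j}$ with
$H_n=H_n^{(1)}$, and
\begin{gather*}
\beta_0=\tfrac{11}{3}C_A-\tfrac43T_RN_f,\qquad
a_1=\tfrac{31}{9}C_A-\tfrac{20}{9}T_RN_f,\\
\beta_1=\tfrac{34}{3}C_A^2-\big(\tfrac{20}{3}C_A+4C_F\big)T_RN_f .
\end{gather*}
Triangle-diagram terms are written for $Q=t$ and $m_b=0$.

\subsection{The $Q\bar Q$ contribution}

Let $\sigma_A^{(2p)}$ and $\sigma_S^{(2p)}$ be the antisymmetric and symmetric
$Q\bar Q$ cross sections. We put
\begin{equation}
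C_{FB}=C^{(2p)}(1+\delta),\qquad
A_{FB,0}\,C^{(2p)}=\sigma_A^{(2p)}/\sigma_S^{(2p)},
\label{split}
\end{equation}
so that $\delta$ contains the effect of all final states with more than two
partons. Let $F_1$, $F_2$ and $G_1$ be the Dirac, Pauli and axial vector form
factors, and define
\begin{equation}
\tilde F_1=F_1+F_2,\qquad R=G_1/\tilde F_1,\qquad R_2=F_2/\tilde F_1 .
\end{equation}
The common infrared factor of the form factors cancels in $R$ and $R_2$. The
cross sections of Section 2.1 of~\cite{B06}, without the term in $\sigma_A$
proportional to the $Z$ width, give
\begin{equation}
C^{(2p)}=\frac{(3-\beta^2+2\rho\beta^2)\,\Re R}
{3-\beta^2+2\beta^2\,\Re R_2+\frac{\beta^4}{1-\beta^2}|R_2|^2
+2\rho\beta^2|R|^2}\,.
\label{C2p}
\end{equation}
Here $\rho$ is the ratio of axial to vector coupling factors. It is defined by
writing the Born cross section as a multiple of
$\beta(3-\beta^2)+2\rho\beta^3$, the second term being the one proportional to
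the squared axial coupling of $Q$. Thus we need $R$ at NNLO and $R_2$ at LO.

\subsection{Nonrelativistic description}

Through NNLO a color-singlet pair near threshold obeys a Schr\"odinger
equation. Dynamical gluons first enter at N$^3$LO~\cite{KP,KPSS}. For spin one
the Hamiltonian, matched on shell, is~\cite{KPSS,BKS}
\begin{align}
\mathcal H={}&\frac{p^2}{m}-\frac{p^4}{4m^3}+V+\frac{\{p^2,V\}}{2m^2}
+\frac{C_F(C_F-2C_A)\as^2}{4mr^2}\nonumber\\
&+\frac{8\pi a}{3m^2}\,\delta^3(\mathbf r)
+\frac{a}{m^2r^3}\Big(\frac32\,\mathbf L\cdot\mathbf S+\frac14S_{12}\Big),
\label{ham}
\end{align}
where $S_{12}$ is the usual tensor operator and $V=-C_F\alpha_V(r)/r$. With
$t=\ln(2kre^{\gamma_E})$, the static coupling is
\begin{equation}
\alpha_V(r)=\alpha_V\,(1+bt+b^2t^2+\dots),\qquad
b=\frac{\beta_0\alpha_V}{2\pi}+\frac{\beta_1\alpha_V^2}{8\pi^2},
\label{run}
\end{equation}
where $\alpha_V=\as(2k)[1+a_1\as(2k)/4\pi+\dots]$. From now on $\eta$ and
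$\lambda$ are evaluated with $\alpha_V$.

The amplitude for producing a partial wave $\ell$ is a short-distance
coefficient divided by the Jost function $J_\ell$. The latter is the Wronskian
of the outgoing and regular radial solutions, normalized to one for free
quarks. The short-distance coefficients are power series in $\as$ and
$k^2/m^2$. They absorb all $k$-independent terms of relative order $\as^2$,
including those that depend on how~(\ref{ham}) is regulated at $r=0$, and they
can be fixed by comparison with fixed-order QCD~\cite{Hoang}. Their $k^2/m^2$
terms are needed at tree level only.

We therefore need one constant, the ratio $C$ of the axial vector and vector
coefficients. From~\cite{KOPS},
\begin{equation}
C=1+2C_Fx+\ord(x^2),\qquad
\Im C=4\pi C_FT_R\big(1-\tfrac23l_2\big)x^2+\ord(x^3).
\label{hard}
\end{equation}
The imaginary part comes from the triangle diagrams. The real second-order term
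will be fixed by the threshold expansions in Section 3 of~\cite{B06}, whose
ratio is
\begin{equation}
C_{FB}=1+2C_Fx+x^2\Big[\frac{3\zeta_2C_F\beta_0}{\beta}
+2\zeta_2C_F(4C_A-C_F)\,l_\beta+K\Big]+\dots,
\label{twoloop}
\end{equation}
\begin{align}
K={}&C_F^2\Big[\frac13+(30-5l_2-4\rho)\zeta_2-\frac{19}{4}\zeta_3\Big]
+C_FC_A\Big[\frac{25}{9}-(15-6l_2)\zeta_2+\frac{17}{2}\zeta_3\Big]\nonumber\\
&+C_FT_R\Big[-\frac89(N_f+1)+\Big(16l_2-\frac{23}{3}\Big)\zeta_2
-8l_2+\frac83l_2^2\Big].
\label{K}
\end{align}
Only $K$ is used as input. The other second-order terms in~(\ref{twoloop}) will
serve as checks.

\section{Resummation at NNLO}

In a pure Coulomb potential $1/J_\ell\propto\Gamma(1+\ell-\lambda)/\ell!$, with
a factor independent of $\ell$. Hence $R=1-i\eta$ and $\Re R=1$, which is the
known cancellation of the leading Coulomb singularities in the
asymmetry~\cite{FKK,Har}. To reach NNLO we must treat the running of the
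coupling to second order and the other terms of~(\ref{ham}) to first order. The
two effects add at this accuracy.

\subsection{The static potential}

Let $R_C=J_0/J_1$ be computed with $p^2/m+V$. We take $\kappa>0$ and continue
to $\kappa=-ik$ at the end. Then $t=L+\tau$ with
\begin{equation}
L=\ln(2\kappa re^{\gamma_E}),\qquad \tau=i\pi/2 .
\end{equation}
The Jost function is a Fredholm determinant~\cite{JP},
\begin{equation}
J_\ell=\det\big[1-N_\ell^{-1}\lambda(1+bt+b^2t^2)\big],\qquad
N_\ell=\frac{r}{2\kappa}\Big(-\partial_r^2+\kappa^2
+\frac{\ell(\ell+1)}{r^2}\Big),
\label{det}
\end{equation}
where the potential is temporarily screened at large $r$. The operator $N_\ell$
is self-adjoint for the measure $dr/r$. Its eigenvalues are
$n=\ell+1,\ell+2,\dots$, and its eigenfunctions are the Laguerre functions
$r^{\ell+1}e^{-\kappa r}L^{2\ell+1}_{n-\ell-1}(2\kappa r)$. The same basis was
used for Green functions in~\cite{PP}.

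Expanding $\mathrm{Tr}\ln$ to second order in $b$ gives
\begin{align}
R_C=(1-\lambda)\exp\Big\{&-b\lambda\,(D_1+\tau D_0)
-b^2\lambda\,(D_2+2\tau D_1+\tau^2D_0)\nonumber\\
&-\tfrac12b^2\lambda^2\,(D_3+2\tau D_1'+\tau^2D_0^2)\Big\},
\label{RC}
\end{align}
where $D_1'=dD_1/d\lambda$. With $\mathcal G=(N_\ell-\lambda)^{-1}$, the
functions $D_0,\dots,D_3$ are the traces of $\mathcal G$, $\mathcal GL$,
$\mathcal GL^2$ and $\mathcal GL\mathcal GL$ for $\ell=0$, minus those for
$\ell=1$. We evaluate them with a common upper limit on $n$, a prescription
justified below. In particular $D_0=1/(1-\lambda)$.

The identity
$L_j^\alpha=\sum_i\frac{(-\epsilon)_{j-i}}{(j-i)!}L_i^{\alpha+\epsilon}$ gives
the matrix elements of $r^\epsilon$. Their term linear in $\epsilon$ is
\begin{equation}
L_{nn}=H_{n+\ell},\qquad
L_{nn'}=-\frac{1}{n-n'}\sqrt{\frac{v_\ell(n')}{v_\ell(n)}}\quad(n>n'),
\end{equation}
with $v_0(n)=n$ and $v_1(n)=n^3-n$. Partial fractions in $\lambda$ yield
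\begin{equation}
\mathrm{Tr}\,\mathcal GL\mathcal GL=\sum_n\Big[\frac{H_{n+\ell}^2}{(n-\lambda)^2}
+\frac{2Y_n}{n-\lambda}\Big],\qquad
Y_n=\sum_{n'\ne n}\frac{(L_{nn'})^2}{n'-n}.
\end{equation}
The sums over $n'<n$ in $Y_n$ and $(L^2)_{nn}$ are finite harmonic sums. Those
over $n'>n$ follow from partial fractions and
$\sum_{d\ge1}1/[d(d+n)]=H_n/n$. For $\ell=0$ we find
\begin{equation}
(L^2)_{nn}=H_n^2+H_n^{(2)}+\zeta_2-\frac{2H_n}{n},\qquad
Y_n=\zeta_3-H_n^{(3)}-\frac{\psi'(n+1)}{n}+\frac{H_n}{n^2}.
\end{equation}
For $\ell=1$ and $n\ge2$ these become $(L^2)_{nn}-d_n$ and $Y_n+y_n$, where
\begin{equation}
d_n=\frac{2(H_n-1)}{n-1}-\frac{3}{n+1},\qquad
y_n=\frac{H_n-1}{(n-1)^2}+\frac{H_{n+1}-\frac32}{(n+1)^2}
-\frac{2n\,\psi'(n+1)}{n^2-1}.
\end{equation}
All three functions are therefore convergent single sums:
\begin{align}
D_1&=\frac{1}{1-\lambda}-\sum_{n\ge2}\frac{1}{(n+1)(n-\lambda)}
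=\frac{1}{1-\lambda}-\frac{\psi(3)-\psi(2-\lambda)}{1+\lambda},
\label{D1}\\
D_2&=\frac{\zeta_2}{1-\lambda}+\sum_{n\ge2}\frac{d_n}{n-\lambda},\\
D_3&=\frac{1}{(1-\lambda)^2}+\frac{2(1-\zeta_2+\zeta_3)}{1-\lambda}
-\sum_{n\ge2}\Big[\frac{H_{n+1}^2-H_n^2}{(n-\lambda)^2}
+\frac{2y_n}{n-\lambda}\Big].
\label{D3}
\end{align}
With $\sum_nH_n/n^2=2\zeta_3$, their expansions begin as
\begin{align}
D_1&=\tfrac12+\big(\tfrac52-\zeta_2\big)\lambda+\dots,\qquad
D_2=\tfrac12+\zeta_2+\big(\tfrac{13}{2}-4\zeta_3\big)\lambda+\dots,\nonumber\\
D_3&=\tfrac{25}{4}-4\zeta_3+\dots
\label{Dexp}
\end{align}

It remains to justify the common limit on $n$. When the screening is removed,
the terms of $\ln J_\ell$ of second and higher order in $\lambda$ converge for
each $\ell$ separately. Only the linear term could depend on the prescription.
It can be computed in position space, where the screening is defined, from the
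free Green functions:
\begin{align}
\mathrm{Tr}\,(N_0^{-1}-N_1^{-1})\,e^{\epsilon L}
&=2\int_0^\infty\!d\xi\,(2\xi e^{\gamma_E})^\epsilon
\big[I_{1/2}K_{1/2}-I_{3/2}K_{3/2}\big](\xi)\nonumber\\
&=\frac{e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)}{1-\epsilon/2}
=1+\frac\epsilon2+\Big(\frac12+\zeta_2\Big)\frac{\epsilon^2}{2}+\dots
\end{align}
This agrees with $D_0(0)$, $D_1(0)$ and $D_2(0)$, as required.

\subsection{Relativistic corrections}

We first remove the momentum-dependent terms, in the spirit of~\cite{MY}. Let
$E=\sqrt s-2m$, $h=p^2/m+V-E$ and $X=(6V-2E-h)/(8m)$. Then
\begin{equation}
-\frac{p^4}{4m^3}+\frac{\{p^2,V\}}{2m^2}
=\{h,X\}-\frac{E^2}{4m}+\frac{3EV}{2m}-\frac{5V^2}{4m}.
\end{equation}
The anticommutator is eliminated by multiplying the wave function by $1+X$.
This changes only the short-distance coefficients and a normalization common to
all waves. What remains is a Coulomb problem with momentum $k$ and parameter
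$\lambda'=\lambda(1+\beta^2)$. In the radial equation it is perturbed by
\begin{equation}
\delta U=-\Big(C_F^2+\frac{C_FC_A}{2}\Big)\frac{\as^2}{r^2}
+\frac{8\pi a}{3m}\,\delta^3(\mathbf r)
+\frac{a}{mr^3}\Big(\frac32\,\mathbf L\cdot\mathbf S+\frac14S_{12}\Big).
\end{equation}
Within NNLO terms we may use $a\kappa/m=-2\lambda\beta^2$ and
$\lambda^2\beta^2=-a^2/4$.

A term $g/r^2$ shifts $\ell$ by $\delta\ell=g/(2\ell+1)$. The small-$r$ limit of
the outgoing solution $W_{\lambda,\ell+\delta\ell+1/2}(2\kappa r)$ shows that
the amplitude is then proportional to
$(2\kappa)^{\delta\ell}\,\Gamma(1+\ell+\delta\ell-\lambda)$. Up to a constant,
it is multiplied by
\begin{equation}
1+\frac{g}{2\ell+1}\,\Psi_\ell,\qquad
\Psi_\ell=\ln\frac{2\kappa}{m}+\psi(1+\ell-\lambda)+\gamma_E .
\label{shift}
\end{equation}

\paragraph{The $^3P_1$ wave.}
Here $\mathbf L\cdot\mathbf S=-1$ and $S_{12}=2$, so the spin term is
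$-a/(mr^3)$. With $Q(r)=\kappa^2-ma/r+2/r^2$ we have, to first order,
\begin{equation}
Q(r)-\frac{a}{mr^3}=Q\Big(r+\frac{a}{4m}\Big)-\frac{a^2}{4r^2}.
\end{equation}
The translation of $r$ multiplies the normalized outgoing solution, and hence
$J_1$, by $e^{a\kappa/4m}$. Together with~(\ref{shift}) this gives
\begin{equation}
G_1\propto\Gamma(2-\lambda')\Big[1-\frac{a\kappa}{4m}-\gamma_P\as^2\Psi_1\Big],
\qquad\gamma_P=\frac{5C_F^2}{12}+\frac{C_FC_A}{6}.
\label{G1}
\end{equation}

\paragraph{The $^3S_1$ and $^3D_1$ waves.}
A vector current with polarization $\mathbf e$ produces, in the direction
$\mathbf n$, the spin state $f_S\,\mathbf e+f_D\,\mathbf d$ with
$\mathbf d=\mathbf e-3\mathbf n(\mathbf n\cdot\mathbf e)$. Its transverse and
longitudinal components are
\begin{equation}
f_S+f_D=\tilde F_1,\qquad
f_S-2f_D=\sqrt{1-\beta^2}\,\tilde F_1+\frac{\beta^2F_2}{\sqrt{1-\beta^2}}.
\label{SD}
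\end{equation}
At Born level $f_D=1-f_S=\beta^2/6+\ord(\beta^4)$.

The contact term multiplies $f_S$ by $1-(8\pi a/3m)\,G(0,0)$. The
$\kappa$-dependent part of the Coulomb Green function at the origin is
$G(0,0)=-(\kappa+ma\Psi_0)/4\pi$. Including~(\ref{shift}),
\begin{equation}
f_S\propto\Gamma(1-\lambda')\Big[1-\frac{\beta^2}{6}+\frac{2a\kappa}{3m}
-\gamma_S\as^2\Psi_0\Big],\qquad
\gamma_S=\frac{C_F^2}{3}+\frac{C_FC_A}{2}.
\end{equation}

The $D$ wave has two sources. Direct production contributes
$\beta^2(1-\lambda)(2-\lambda)/12$ to $f_D/f_S$. In addition, since
$S_{12}\,\mathbf e=2\mathbf d$, the outgoing radial $S$ wave $u$ drives a $D$
wave $u_D$:
\begin{equation}
\mathcal Du_D=-\frac{a\,u}{2mr^3},\qquad
\mathcal D=-\partial_r^2+\kappa^2-\frac{ma}{r}+\frac{6}{r^2}.
\end{equation}
Using $u''=(\kappa^2-ma/r)u$, one verifies that
\begin{equation}
u_D=\frac{a}{24m}\Big(u'-\frac{3u}{r}+\frac{ma}{6}\,u\Big)
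\end{equation}
solves this equation. It is outgoing and has no $1/r^2$ term, which would
correspond to direct production. At large $r$,
$u_D/u\to\beta^2\lambda(1-\lambda/3)/12$. Adding the two sources and
using~(\ref{SD}), we obtain
\begin{equation}
\frac{f_D}{f_S}=\frac{\beta^2}{6}\Big(1-\lambda+\frac{\lambda^2}{3}\Big),
\qquad R_2=\frac\lambda2-\frac{\lambda^2}{6},
\label{R2}
\end{equation}
\begin{equation}
\tilde F_1\propto\Gamma(1-\lambda')\Big[1+\frac{3a\kappa}{4m}
-\gamma_S\as^2\Psi_0\Big].
\label{F1}
\end{equation}

\subsection{The asymmetry}

We divide~(\ref{G1}) by~(\ref{F1}), use $\Psi_1=\Psi_0+1/(1-\lambda)$, and
restore the running coupling:
\begin{equation}
R=C\,R_C+\lambda\beta^2+\frac{a^2}{2}-\gamma_P\as^2
+(\gamma_S-\gamma_P)\,\as^2\,(1-\lambda)\Psi_0 .
\label{R}
\end{equation}
The term $\lambda\beta^2$ is imaginary, and
$\Psi_0=l_\beta-i\pi/2-\sum_{n\ge1}\lambda/[n(n-\lambda)]$. At LO we have
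$\Re R_2=\eta^2/6$ and $|R|^2=1+\eta^2$, so that~(\ref{C2p}) reduces at NNLO to
\begin{equation}
C^{(2p)}=\Re R-\frac{a^2}{36}-\frac{\rho a^2}{6}.
\end{equation}
Because $\Re R_C=1$ at LO, the real second-order part of $C$ also enters only
as an additive constant. By~(\ref{twoloop}), these constants sum to $x^2K$.
Section 4 shows that $\delta$ is of N$^3$LO. The complete asymmetry at NNLO is
therefore
\begin{equation}
\boxed{
\begin{aligned}
C_{FB}={}&(1+2C_Fx)\,\Re R_C
+x^2\Big[K+4\pi C_FT_R\big(1-\tfrac23l_2\big)\eta\Big]\\
&+2\zeta_2C_F(4C_A-C_F)\,x^2\Big[l_\beta-\frac{\pi\eta}{2}
-\sum_{n\ge2}\frac{(n-1)\,\eta^2}{n(n^2+\eta^2)}\Big],
\end{aligned}}
\label{main}
\end{equation}
where $R_C$ is given by~(\ref{RC}) and~(\ref{D1})--(\ref{D3}) at
$\lambda=i\eta$, and $K$ by~(\ref{K}).

The derivation can be checked in four ways.

\noindent
(i) At order $\as^2$, Eq.~(\ref{main}) has no $1/\beta^2$ term and reproduces
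the $1/\beta$ and $l_\beta$ terms of~(\ref{twoloop}) for each color structure.

\noindent
(ii) The exact one-loop relation $G_1=F_1-F_2$ \cite{Lee}, with
$\Im F_2=\eta(1-\beta^2)/2$, implies $\Im R=-\eta(1-\beta^2)$.
Eq.~(\ref{R}) reproduces this, including the $\beta^2$ term, to which the
contact, spin-orbit and tensor forces all contribute.

\noindent
(iii) The quantities $-\gamma_S\as^2$ and $-\gamma_P\as^2$ equal the anomalous
dimensions of the two nonrelativistic currents given in~\cite{KOPS}.

\noindent
(iv) The $1/\beta$ term of the three-loop massless triangle contribution to
$G_1$ must be the product of its two-loop value and the one-loop Coulomb term.
Eq.~(45) of~\cite{F23} indeed equals
$(\as/\pi)^3C_F^2T_R\,\chi\,[\pi^2/4+i\pi(l_\beta-1)/2]/\beta$ with
$\chi=-0.302-1.690\,i$. Since the massless doublet partner enters with a minus
sign, this agrees with $\pi(1-\frac23l_2)=1.690$ in~(\ref{hard}).

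\section{The Three-Parton Contribution}

\subsection{Result to all orders in $\as/\beta$}

A real gluon has energy $\omega\lesssim m\beta^2$. Its leading coupling to the
pair is the chromoelectric dipole interaction, which turns the singlet into an
octet~\cite{KP}. The corresponding correction to the total cross section was
computed in~\cite{BK}. Higher multipoles, recoil, rescattering of the gluon and
further partons cost additional powers of $\beta$ or $\as$.

Let $\mathbf p$ be the final relative momentum of the pair, and put
\begin{equation}
z=\frac pk,\quad w=1-z^2,\quad \omega=\frac{k^2w}{m},\quad
\eta_8=\Big(C_F-\frac{C_A}{2}\Big)\frac{\as}{2\beta},\quad \nu=i\eta_8 .
\end{equation}
The emission rate from an outgoing singlet wave $\phi$ is
$\frac43a\omega^3|\langle\mathbf p|\mathbf r|\phi\rangle|^2d^3p/(2\pi)^3$,
where $\langle\mathbf p|$ is the octet Coulomb scattering state. The vector and
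axial vector currents act as the sources $\delta^3(\mathbf r)$ and
$-i\nabla\delta^3(\mathbf r)$. The integral representation of the Whittaker
function gives the waves they produce:
\begin{equation}
\begin{pmatrix}\phi_0\\ \boldsymbol\phi_1\end{pmatrix}
=\frac{m\kappa}{4\pi}\int_1^\infty\!du\;e^{-\kappa ur}
\Big(\frac{u+1}{u-1}\Big)^{\lambda}
\begin{pmatrix}1\\ \frac i2\kappa^2(u^2-1)\,\mathbf r\end{pmatrix}.
\end{equation}
In this normalization the two-parton $S$-wave rate is $mk\,\mathcal N(\eta)/2\pi$,
where $\mathcal N(\eta)=2\pi\eta/(1-e^{-2\pi\eta})$.

The overlaps follow from Nordsieck's integral~\cite{Nord},
\begin{equation}
\big\langle\mathbf p\big|\,r^{-1}e^{iq\,\hat{\mathbf p}\cdot\mathbf r-\sigma r}\big\rangle
=4\pi N\,\frac{[\sigma^2+(q-p)^2]^{\nu/z-1}}{[q^2+(\sigma-ip)^2]^{\nu/z}},
\qquad |N|^2=\mathcal N(\eta_8/z),
\end{equation}
by differentiating with respect to $\sigma$ and $q$ at $\sigma=\kappa u$, $q=0$.
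With $c=-imN/k^3$ we find
\begin{equation}
\langle\mathbf p|\mathbf r|\phi_0\rangle=c\,S\,\hat{\mathbf p},\qquad
\langle\mathbf p|\hat{\mathbf p}\cdot\mathbf r|\boldsymbol\phi_1\rangle
=c\,k\,T\,\hat{\mathbf p},
\end{equation}
\begin{align}
S&=4(z-\nu)\int_1^\infty\!du\;\Omega\,\frac{2u-\nu}{\Delta^3},\label{S}\\
T&=2\int_1^\infty\!du\;\Omega\,(u-\lambda)\Big[\frac{1}{\Delta^2}
+\frac{2(2z^2-2\nu z+\nu^2-\nu u)}{\Delta^3}\Big],\label{T}
\end{align}
where
\begin{equation}
\Delta=u^2-z^2,\qquad
\Omega=\Big(\frac{u+1}{u-1}\Big)^{\lambda}\Big(\frac{u-z}{u+z}\Big)^{\nu/z}.
\end{equation}

The dipole does not act on the spins. After the sum over gluon states, the spin
and angular structure of the $S$-wave term and of the $S$-$P$ interference is
thus the same as for two partons. The weights $1$ and $\Re(1-\lambda)=1$ in
$\sigma_S$ and $\sigma_A$ are replaced by $|S|^2$ and $\Re S^*T$. Since
$\delta=\sigma_A^{(3p)}/\sigma_A^{(2p)}-\sigma_S^{(3p)}/\sigma_S^{(2p)}$ at
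leading order, we obtain
\begin{equation}
\boxed{\;\delta=\frac{4a\beta^2}{3\pi}\int_0^1dz\;z^2w^3\,
\frac{\mathcal N(\eta_8/z)}{\mathcal N(\eta)}\;\Re\big[S^*(T-S)\big].\;}
\label{delta}
\end{equation}

This integral is infrared-finite. For $z\to1$ both $S$ and $T$ grow like
$w^{-2}$, owing to the $\Delta^{-3}$ terms near $u=1$. At $u=z=1$ the
coefficients of these terms are $4(1-\nu)(2-\nu)$ and
$4(1-\lambda)(1-\nu)(2-\nu)$. The leading term of $S^*(T-S)$ is therefore
$-\lambda|S|^2$, which is imaginary. The rest is $\ord(w^{-3})$ up to
logarithms. The soft singularity cancels in the integrand, and no regulator is
needed.

\subsection{Expansion through order $\as^3$}

Define $B_n=\int_1^\infty du\,\Omega/\Delta^n$ and
$\Pi=1+2(\lambda-\nu)B_1+2\lambda wB_2$, as well as
\begin{equation}
L_z=\ln\frac{1+z}{1-z},\qquad \Lambda=\ln\frac4w,\qquad
M=\int_0^z\frac{2\Lambda}{w}\,dz,\qquad P=1-\frac{wL_z}{2z}.
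\end{equation}
To first order in $\lambda$ and $\nu$, direct integration gives
\begin{equation}
2zB_1=L_z+\lambda M-\frac{\nu L_z^2}{2z},\qquad
w(B_1+2z^2B_2)=1+\lambda\Lambda+\nu\Big(1-\frac{L_z}{z}\Big)\equiv B .
\end{equation}
Integrating the $u$-derivatives of $(u^2-1)\Omega/\Delta$,
$(u^2-1)\Omega/\Delta^2$ and $u(u^2-1)\Omega/\Delta^2$ gives three relations,
which reduce~(\ref{S}) and~(\ref{T}) to $B_1$ and $B_2$:
\begin{align}
w^2S={}&2(z-\nu)\,\Pi,\\
w^2T={}&zw^2S+w\Pi+2(\lambda-\nu)(w^2B_2-\lambda)-2\lambda B+\nu^2\nonumber\\
&+\frac{\nu(2\lambda-\nu)}{z}\,(1-3w^2B_2)+\ord(\eta^3).
\end{align}
Complex conjugation reverses the signs of $\lambda$ and $\nu$, so odd orders
drop out of the real part. With $y=(1-z)/(1+z)$,
\begin{equation}
z^2w^3\,\Re[S^*(T-S)]=2z^3y-\eta^2j_1-\eta\eta_8\,j_2-\eta_8^2\,j_3+\ord(\eta^4),
\end{equation}
\begin{align}
j_1={}&2y\Big[2z\Lambda+(3z^2-1)M-\frac{(P+zL_z)^2}{z}\Big]
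-\frac{2P(P+zL_z)}{z}\nonumber\\
&+6z\Lambda-wM+4z-6L_z+\frac{4(L_z-z\Lambda)}{w},\\
j_2={}&2zy\,(L_z^2+2-2zM)-\Big[(1-z)^2+\frac{3w}{2}\Big]\frac{L_z^2}{z}
\nonumber\\
&-2z\Lambda+wM+2L_z+2z-4P+\frac{2P^2}{z},\\
j_3={}&P-\frac{2z}{1+z}+\frac{wL_z^2}{2z}.
\end{align}
After integration by parts, the only non-elementary integrals over $0<z<1$ are
\begin{gather*}
\int\frac{dz}{z}\,\{L_z,\;L_z^2\}=\{\tfrac32\zeta_2,\;\tfrac72\zeta_3\},\\
\int\frac{dz}{1+z}\,\{L_z,\;L_z^2,\;\Lambda,\;M\}
=\{\tfrac12\zeta_2,\;\tfrac32\zeta_3,\;\tfrac12\zeta_2+l_2^2,\;\tfrac54\zeta_3\}.
\end{gather*}
For $\bar\jmath_i=\int_0^1j_i\,dz$ they give
\begin{align}
\bar\jmath_1&=\tfrac{130}{3}+\tfrac83l_2-\tfrac{88}{3}l_2^2
-\tfrac{122}{3}\zeta_2+30\zeta_3=0.2562,\nonumber\\
\bar\jmath_2&=-16-2l_2+20l_2^2+25\zeta_2-\tfrac{113}{4}\zeta_3=-0.6120,
\nonumber\\
\bar\jmath_3&=-\tfrac12-\tfrac34\zeta_2+\tfrac74\zeta_3=0.3699 .
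\end{align}
Finally we expand
\begin{equation}
\frac{\mathcal N(\eta_8/z)}{\mathcal N(\eta)}
=1+\pi\Big(\frac{\eta_8}{z}-\eta\Big)
+\pi^2\Big(\frac{\eta_8^2}{3z^2}-\frac{\eta\eta_8}{z}+\frac{2\eta^2}{3}\Big)
+\dots
\end{equation}
This expansion fails for $z\lesssim|\eta_8|$, but that region contributes
to~(\ref{delta}) only at relative order $\eta_8^4$. With the moments
$r_n=\int_0^1z^ny\,dz$, namely $r_1=\frac32-2l_2$, $r_2=2l_2-\frac43$ and
$r_3=\frac{17}{12}-2l_2$, the result is
\begin{align}
\delta=\frac{4a\beta^2}{3\pi}\Big\{&2r_3+2\pi(r_2\eta_8-r_3\eta)
+(8\zeta_2r_3-\bar\jmath_1)\,\eta^2\nonumber\\
&-(12\zeta_2r_2+\bar\jmath_2)\,\eta\eta_8
+(4\zeta_2r_1-\bar\jmath_3)\,\eta_8^2+\ord(\eta^3)\Big\}.
\label{deltaexp}
\end{align}

\section{Fixed-Order Results}

For $\as\ll\beta\ll1$ we may expand~(\ref{main}) in the coupling.
Eqs.~(\ref{RC}) and~(\ref{Dexp}) give
\begin{align}
\Re R_C=1&+b\Big[\frac{\pi\eta}{2}+(2-\zeta_2)\eta^2+\ord(\eta^4)\Big]
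\nonumber\\
&+b^2\Big[\frac{\pi\eta}{2}+(9-\zeta_2-6\zeta_3)\eta^2+\ord(\eta^3)\Big].
\end{align}
We insert $\alpha_V/2\pi=x(1+vx+\dots)$, where $v=a_1/2-\beta_0l_\beta$, and
write $C_{FB}=1+\sum_nc_nx^n$. The coefficients $c_1$ and $c_2$ are those
of~(\ref{twoloop}). The next two are
\begin{align}
c_3={}&\frac{6\zeta_2(2-\zeta_2)C_F^2\beta_0}{\beta^2}
+\frac{3\zeta_2C_F}{\beta}\Big[\beta_0(2v+\beta_0+2C_F)+\frac{\beta_1}{2}
\nonumber\\
&\quad-2\zeta_2C_F(4C_A-C_F)+8C_FT_R\big(1-\tfrac23l_2\big)\Big]+\ord(\beta^0),
\label{c3}\\
c_4={}&\frac{6\zeta_2C_F^2}{\beta^2}\Big[(2-\zeta_2)\Big(3\beta_0v
+2C_F\beta_0+\frac{\beta_1}{2}\Big)+(9-\zeta_2-6\zeta_3)\beta_0^2\nonumber\\
&\quad-2\zeta_2(\zeta_2-\zeta_3)C_F(4C_A-C_F)\Big]+\ord(\beta^{-1}),
\label{c4}
\end{align}
where the remainders may contain logarithms. The $\beta^{-3}$ term of $c_3$ and
the $\beta^{-4}$ and $\beta^{-3}$ terms of $c_4$ vanish. Eq.~(\ref{c3}) could
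also be extracted numerically from the form factors of~\cite{F22,F23}. We have
made this comparison only for the triangle term. Eq.~(\ref{c4}) and the higher
orders contained in~(\ref{main}) would require form factors at four and more
loops.

For top quarks, with $N_f=5$, the terms determined here are
\begin{align}
c_1&=2.667,&
c_2&=\frac{50.44}{\beta}+46.79\,l_\beta+46.04-11.70\,\rho,\nonumber\\
c_3&=\frac{47.76}{\beta^2}+\frac{600.5-773.5\,l_\beta}{\beta},&
c_4&=\frac{373.7-1099\,l_\beta}{\beta^2}.
\end{align}
At $\beta=0.2$, with $\as(m_t)=0.108$ and $\rho=0.3$, they amount to $4.6$,
$7.4$, $3.9$ and $0.3$ percent of the Born asymmetry. The third-order term is
thus about half as large as the second-order one. These numbers indicate sizes
only, since the omitted terms in $c_2$, $c_3$ and $c_4$ are suppressed by just
one more power of $\beta$.

For three colors $\eta_8=-\eta/8$, and~(\ref{deltaexp}) becomes
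\begin{equation}
\delta=0.0344\,\as\beta^2-0.0877\,\as^2\beta+0.0512\,\as^3+\dots
\end{equation}
At the same point each of these terms is of order $10^{-4}$. The product
$(C^{(2p)}-1)\,\delta$ in~(\ref{split}) is of N$^4$LO. Up to terms that vanish
as $\beta\to0$, the complete third-order correction is therefore
\begin{equation}
C_{FB}\big|_{\as^3}=C^{(2p)}\big|_{\as^3}+0.0512\,\as^3 .
\label{third}
\end{equation}
Order $\as^3$ is the first at which the effect of real radiation on $C_{FB}$
survives at threshold. The first term on the right follows from~(\ref{C2p}) and
the form factors of~\cite{F22,F23}. Its power-singular part is~(\ref{c3}); we
have not evaluated its $\beta^0$ part.

\section{Summary and Outlook}

We have derived the heavy-quark forward-backward asymmetry near threshold at
NNLO, to all orders in $\as/\beta$. The two-parton asymmetry depends only on
ratios of partial-wave amplitudes. In these ratios the second-order effect of
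the running coupling reduces to single sums, and the relativistic corrections
follow from exact solutions of the perturbed radial equations. The order
$\as^2$ threshold formula of~\cite{B06} is the beginning of the resulting
series.

We have also computed the leading three-parton contribution, with Coulomb
rescattering in the singlet and octet states included to all orders. It is
infrared-finite and small. Eq.~(\ref{third}) shows that near threshold the
two-parton approximation remains accurate at order $\as^3$, and gives the
correction to it.

Our formulae assume a stable quark and $m\beta^2\gg\Lambda_{QCD}$. For top
quarks they apply when $\sqrt s-2m_t$ is large compared with the width
$\Gamma_t$. In the resonance region, finite-width and non-factorizable effects
must be added, and there the NLO calculations are not superseded. A resummation
at N$^3$LO would require, besides~(\ref{delta}), the ratios $R$ and $R_2$ to
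one more order.

\end{document}
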